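\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Sums of independent variables whose absolute value is almost constant:
a short proof of the Rubinstein--Safra theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sums $S$ of independent, square-integrable random variables.
Rubinstein and Safra, generalizing the theorem of Friedgut, Kalai, and Naor,
showed that if $|S|$ is almost constant then one summand accounts for almost
all of $S$, with tight dependence on the variance.

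We prove their theorem in full by bounding a single second moment from above
and from below. If $S'$ is an independent copy of $S$, a one-line factorization
shows that $SS'$ is close to a function of $S+S'$. A symmetry shows that this
is possible only when one summand dominates.

The constant drops from $61440$ to $16$, and the best possible constant is at
least $8$.
\end{abstract}

\section{Introduction}

A sum of two independent non-constant random variables takes at least three
values. So if a sum of independent variables is Boolean, all but one of them
are constant. For linear functions of uniform random bits, Friedgut, Kalai,
and Naor showed that this observation is robust.

\begin{theorem*}[FKN Theorem, informal \cite{FKN}]
A Boolean function that is well approximated by a polynomial of degree one is
well approximated by a function of a single bit.
\end{theorem*}

The theorem has been used in social choice and in long-code testing. Both
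settings suggest replacing single bits by whole blocks of bits, and hence by
independent variables with arbitrary distributions. Rubinstein and Safra
\cite{RS} found the right statement in this generality.

\subsection{Our results}

Our contribution is a new proof of their main theorem.

\begin{theorem*}[Theorem \ref{thm:main}, informal]
If a sum of independent variables is $(\epsilon\cdot\mbox{variance})$-close to
a Boolean function, then it is $O(\epsilon)$-close to a shift of one of the
variables.
\end{theorem*}

The earlier proofs first establish an estimate for two summands, by comparing
with two-valued variables and examining the possible configurations. They then
divide the $n$ summands into two groups. The proof below does neither. It
treats all the summands at once, and it is the same computation whatever the
sizes of the mean and the variances.

\subsection{Hypercontractivity}

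The familiar proof of the FKN Theorem squares the linear part of the function
and controls the square by hypercontractivity. For general summands this
breaks down, since $S^2$ need not even have finite variance. We replace $S^2$
by the product $SS'$ of two independent copies. This product is always
square-integrable, and second moments are all that we use.

\subsection{Organization}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:related} describes
earlier work. The results are stated in Section \ref{sec:results}, and the idea
is explained in Section \ref{sec:outline}. The whole proof of the main theorem
is in Sections \ref{sec:upper}--\ref{sec:mainproof}. Sections \ref{sec:tight}
and \ref{sec:conj} concern the optimal constant.

\section{Preliminaries}\label{sec:prelim}

Random variables are real-valued, and closeness is measured by
$\|X-Y\|_2^2=\E(X-Y)^2$. Throughout, $X_1,\dots,X_n$ are independent and
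square-integrable, and
\[
S=\sum_i X_i,\qquad v_i=\Var X_i,\qquad E=\E S,\qquad V=\Var S=\sum_i v_i .
\]
Thus $\E S^2=V+E^2$. We let $(X_1',\dots,X_n')$ be an independent copy of
$(X_1,\dots,X_n)$, and put $S'=\sum_i X_i'$.

\section{Related Work}\label{sec:related}

The original theorem of \cite{FKN} concerns summands $X_i=\pm a_i$ with uniform
signs. In the proof by squaring (see \cite{FKN} and
\cite[Section 9.1]{OD}), the central quantity is $\sum_{i<j}a_i^2a_j^2$, which
arises as the variance of a quadratic form in the signs. We borrow the idea of
aiming for this quantity, here $\sum_{i<j}v_iv_j$.

Rubinstein and Safra \cite{RS} prove Theorem \ref{thm:main} with constant
$61440$. For two summands they reduce one variable to a two-point distribution
by convexity, approximate by variables of constant absolute value, and carry
out two case analyses. A partition of the summands then gives the general
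case.

Jendrej, Oleszkiewicz, and Wojtaszczyk \cite{JOW} independently developed an
elementary approach to such results. As recorded in \cite[Section 3]{RS}, it
also leads to Theorem \ref{thm:main}. Their two-point concentration method
starts from two summands $X,Y$ and independent copies $X',Y'$, and uses that
the four sums $X+Y$, $X'+Y$, $X+Y'$, $X'+Y'$ all lie near the same two points.
A recent self-contained version of the method appears in
\cite[Lemma 3.4]{WF}. This is the earlier work closest to ours, and the use of
independent copies in this problem is already present there.

Exchanging a coordinate with its copy is classical symmetrization. Swaps
between two copies also underlie the swap norm of Bhangale, Khot, Liu, and
Minzer \cite{BKLM}, which detects product functions. What appears to be new
here is the comparison of $SS'$ with a function of $S+S'$, together with the
factorization \eqref{eq:factor}. Our proofs use no result from the papers
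above.

\section{Formal Statement of Our Results}\label{sec:results}

The following is the main theorem of \cite{RS}, with the denominator cleared
and with $16$ in place of $61440$.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_n$ be independent square-integrable random variables whose sum
has expectation $E$ and variance $V$. If $X_k$ has the largest variance among
them, then
\[
V\cdot\Var\sum_{i\ne k}X_i\;\le\;16\,(V+E^2)\cdot\Var\Bigl|\sum_i X_i\Bigr| .
\]
\end{theorem}

As in \cite{RS}, a statement about Boolean functions follows. Let
$x_1,\dots,x_n$ be independent random elements of arbitrary spaces, let
$f=f(x_1,\dots,x_n)$ take values in $\{\pm1\}$, and put
$f_j=\E[f\mid x_j]-\E f$.

\begin{corollary}\label{cor:fkn}
Let $\epsilon\ge0$. If $\|f-\E f-\sum_j f_j\|_2^2\le\epsilon\cdot\Var f$, then
for some $k$,
\[
\|f-\E f-f_k\|_2^2\le18\,\epsilon .
\]
\end{corollary}

When the $x_j$ are disjoint blocks $I_j$ of uniform bits, we have
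$f_j=\sum_{\emptyset\ne A\subseteq I_j}\hat f(A)\chi_A$. The hypothesis then
says that the sets meeting two or more blocks carry Fourier weight at most
$\epsilon\cdot\Var f$. This is the corollary of \cite{RS}. Blocks of one bit
give the FKN Theorem for balanced functions.

\section{High-Level Outline of the Proof}\label{sec:outline}

Suppose that $S$ takes only the values $\pm m$, with $m>0$. Then the sum $S+S'$
tells us whether the two copies agree, and so it determines their product:
\[
SS'=m|S+S'|-m^2 .
\]
Our first lemma says that this identity is stable. It holds for any
square-integrable $S$.

\begin{lemma}\label{lem:upper}
Let $m=\E|S|$. Then
\[
\E\bigl(SS'-m|S+S'|+m^2\bigr)^2\le8\,\E S^2\cdot\Var|S| .
\]
\end{lemma}

On the other hand, exchanging $X_i$ with $X_i'$ leaves $S+S'$ unchanged, while
it generally changes $SS'$. Our second lemma measures the resulting
obstruction.

\begin{lemma}\label{lem:lower}
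For every measurable $\phi$ such that $\phi(S+S')$ is square-integrable,
\[
\E\bigl(SS'-\phi(S+S')\bigr)^2\ge\sum_{i<j}v_iv_j .
\]
\end{lemma}

Together the lemmas bound $\sum_{i<j}v_iv_j$, which is the content of the
theorem.

\section{Proofs}

\subsection{The product is close to a function of the sum: proof of Lemma
\ref{lem:upper}}\label{sec:upper}

\begin{proof}
Let $s,t$ be reals with $|s|\ge|t|$, and choose $\sigma\in\{\pm1\}$ with
$\sigma s=|s|$. Then $|s+t|=|s|+\sigma t$ and $st=|s|\cdot\sigma t$, so
\begin{equation}\label{eq:factor}
st-m|s+t|+m^2=(|s|-m)(\sigma t-m).
\end{equation}
The left side is symmetric in $s$ and $t$. Hence, whichever of $|S|$ and $|S'|$
is larger,
\[
\bigl(SS'-m|S+S'|+m^2\bigr)^2
\le(|S|-m)^2(|S'|+m)^2+(|S'|-m)^2(|S|+m)^2 .
\]
By independence, each term on the right has expectation
$\Var|S|\cdot(\E S^2+3m^2)$. Finally, $m^2\le\E S^2$.
\end{proof}

\subsection{The product is far from every function of the sum: proof of Lemma
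\ref{lem:lower}}

\begin{proof}
The differences $D_i=X_i-X_i'$ are independent, with mean $0$ and variance
$2v_i$. Put
\[
W=SS'-\phi(S+S'),\qquad T=\sum_{i<j}D_iD_j,\qquad Q=\sum_{i<j}v_iv_j .
\]
Both $W$ and $T$ are square-integrable. The terms of $T$ are orthogonal, so
$\E T^2=4Q$.

Fix $i<j$. Exchanging $X_i$ with $X_i'$ preserves the joint distribution,
fixes $S+S'$, and negates $D_iD_j$. Therefore $\E[\phi(S+S')D_iD_j]=0$.

Next expand $SS'=\sum_{a,b}X_aX_b'$. The expectation $\E[X_aX_b'D_iD_j]$
vanishes unless $\{a,b\}=\{i,j\}$, since otherwise $D_i$ or $D_j$ is
independent of the other three factors. Thus
\[
\E[WD_iD_j]=\E[X_iD_i]\,\E[X_j'D_j]+\E[X_jD_j]\,\E[X_i'D_i]=-2v_iv_j .
\]
Summing over $i<j$ gives $\E[WT]=-2Q$, and so
\[
0\le\E(W+T/2)^2=\E W^2-2Q+Q=\E W^2-Q .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
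Use $v_i\le v_k$, and then the two lemmas with $\phi(u)=m|u|-m^2$:
\[
V\cdot\Var\sum_{i\ne k}X_i=\sum_i v_i(V-v_k)\le\sum_i v_i(V-v_i)
=2\sum_{i<j}v_iv_j\le16\,\E S^2\cdot\Var|S| .\qedhere
\]
\end{proof}

\subsection{Proof of the statement for Boolean functions}

\begin{proof}[Proof of Corollary \ref{cor:fkn}]
We may assume $\Var f>0$. Take $X_j=f_j+\E f/n$, so that $S=\E f+\sum_j f_j$,
and let $\eta=\|f-S\|_2^2$. The function $f-S$ is orthogonal to the constants
and to each $f_j$. Hence, with $k$ as in Theorem \ref{thm:main} and $R=V-v_k$,
\[
\E S^2=1-\eta,\qquad \Var f=V+\eta,\qquad \|f-\E f-f_k\|_2^2=R+\eta .
\]
Since $|f|=1$, we have $\Var|S|\le\E(|S|-1)^2\le\eta$, and the theorem gives
$VR\le16\eta$. As $R\le\Var f\le1$,
\[
(R+\eta)\Var f=VR+\eta R+\eta\Var f\le18\,\eta\le18\,\epsilon\Var f .\qedhere
\]
\end{proof}

\section{Tightness of results}\label{sec:tight}

Rubinstein and Safra use an OR of two ANDs to show that the dependence on the
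variance is necessary. Their example also shows that our constant is within a
factor of two of the best possible.

\begin{claim}\label{cla:tight}
Theorem \ref{thm:main} fails if $16$ is replaced by any constant less than $8$.
\end{claim}

\begin{proof}
Let $B_1,B_2\in\{0,1\}$ be independent with mean $p\in(0,1)$, and take
$X_1=1-2B_1$ and $X_2=-2B_2$. Then $v_1=v_2=4p(1-p)$ and $|S|=1+2B_1B_2$. For
either choice of $k$,
\[
\frac{V\,(V-v_k)}{\E S^2\cdot\Var|S|}
=\frac{32p^2(1-p)^2}{(1+8p^2)\cdot4p^2(1-p^2)},
\]
which tends to $8$ as $p\to0$.
\end{proof}

\section{Conjectures and extensions}\label{sec:conj}

Lemma \ref{lem:lower} allows any function $\phi$. It therefore gives a
dominant summand whenever $SS'$ can be predicted well from $S+S'$, for any
reason.

We have not determined the optimal constant in Theorem \ref{thm:main}. The
example in Claim \ref{cla:tight} suggests the following.

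\begin{conjecture}
Theorem \ref{thm:main} holds with $8$ in place of $16$.
\end{conjecture}

\end{document}
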